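\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\w}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of almost global existence for the 3D quasilinear Klein-Gordon equation on the product space $\R^2\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Tao and Yin proved that solutions of size $\ve_0$ to quadratic quasilinear Klein-Gordon equations on $\R^2\times\T$ exist, and decay like $(1+t)^{-1}$, up to the time $e^{c_0/\ve_0^2}$. We give a short proof of their theorem in which no weighted norm is propagated. After one normal form transformation, the cubic remainder is estimated in $L^1$ and the linear dispersive estimate is applied under the Duhamel integral. The argument also lowers the required regularity from $H^{220}$ to $H^{28}$, and it allows their $Z$-norm to be replaced by the weaker $W^{6,1}$ norm.
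\end{abstract}

{\bf Keywords:} Quasilinear Klein-Gordon equation, almost global solution, normal form, dispersive estimate

{\bf Mathematics Subject Classification:} 35L70, 35L72, 35B40

\tableofcontents

\section{Introduction}

Let $\Omega=\R^2\times\T$ with $\T=\R/(2\pi\ZZ)$. This paper concerns real solutions of
\begin{equation}\label{KG}
\begin{cases}
(\p_t^2-\Delta+1)u=F(u,\p u,\p^2u),\qquad (x,y)\in\Omega,\\[1mm]
(u(0),\dot u(0))=(u_0,u_1).
\end{cases}
\end{equation}
Here $\Delta=\Delta_{x,y}$, $\dot u=\p_tu$, $\p=(\p_0,\dots,\p_3)=(\p_t,\nabla)$, $\nabla=\nabla_{x,y}$, and
\[
F=\sum_{j,k=0}^3G^{jk}(u,\p u)\,\p^2_{jk}u+Q(u,\p u),
\]
where the $G^{jk}=G^{kj}$ are real linear forms and $Q$ is a real quadratic form. With $\Lambda=(1-\Delta)^{1/2}$, put
\[
U=\dot u-i\Lambda u,\qquad U_0=u_1-i\Lambda u_0 .
\]
We write $A\ls B$ if $A\le CB$ with $C$ depending only on $F$ and on the integer $N$ below, and $A\approx B$ if $A\ls B\ls A$. Norms are taken over $\Omega$ unless another domain is shown. The weighted $Z$-norm of Li, Tao and Yin \cite{LTY} is recalled in \eqref{Z}.

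\begin{thm}\label{main}
Let $N\ge28$ be an integer, and let $X$ be either $Z$ or $W^{6,1}$. There are positive constants $\bar\ve$, $c_0$, $A_0$, depending only on $N$ and $F$, with the following property. If $0<\ve_0\le\bar\ve$ and
\begin{equation}\label{data}
\|U_0\|_{H^N}+\|U_0\|_X\le\ve_0,
\end{equation}
then \eqref{KG} has a unique solution $u\in C([0,T_0],H^{N+1})\cap C^1([0,T_0],H^N)$, where $T_0=e^{c_0/\ve_0^2}$. For $0\le t\le T_0$ it satisfies
\begin{subequations}
\begin{align}
\|u(t)\|_{W^{2,\infty}}+\|\dot u(t)\|_{W^{2,\infty}}&\ls\ve_0(1+t)^{-1},\label{decay}\\
\|u(t)\|_{H^{N+1}}+\|\dot u(t)\|_{H^N}&\ls\ve_0(1+t)^{A_0\ve_0}.\label{growth}
\end{align}
\end{subequations}
\end{thm}

\begin{remark}
The case $N\ge220$, $X=Z$ contains Theorem 1.1 of \cite{LTY}. The hypothesis with $X=W^{6,1}$ is strictly weaker. Indeed $Z\subset W^{6,1}$ by Lemma \ref{lemZ}, while translating a nonzero function to $|x|=\infty$ preserves its $W^{6,1}$ norm and sends its $Z$-norm to infinity.
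\end{remark}

\begin{remark}
In \cite{LTY} the normalization $G^{00}=0$ is made. Eliminating $G^{00}$ produces terms of higher order, so we keep it. It contributes only the term $G^{00}F$ in \eqref{NF}.
\end{remark}

We recall some earlier results on quadratic Klein-Gordon equations with data of small size $\ve$.

\medskip
{\bf $\bullet$} Localized data on $\R^n$
\smallskip

For $n=3$, global existence is due to Klainerman \cite{K}, who used vector fields, and to Shatah \cite{S85}, who used a normal form and smooth integrable data. For $n=2$ and rapidly decaying data, see Simon and Taflin \cite{ST} and Ozawa, Tsutaya and Tsutsumi \cite{OTT}. Ionescu and Pausader \cite{IP} treated the related 2D Euler-Poisson system by propagating a $Z$-norm of the profile.

\medskip
{\bf $\bullet$} Weakly decaying data on $\R^n$
\smallskip

Improving on Delort and Fang \cite{DF}, Hou and Yin \cite{HY} obtained the lifespan $e^{c/\ve^2}$ on $\R^2$ for data that are small only in a Sobolev space. They combine Strichartz estimates with a paradifferential energy estimate. A decay rate such as \eqref{decay} is not available for such data.

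\medskip
{\bf $\bullet$} Data on $\R^2\times\T$
\smallskip

The proof in \cite{LTY} adapts the method of \cite{IP} to the product space. The same authors have also obtained global existence on $\R^2\times\T$ for data in suitably weighted Sobolev spaces. We know that work only through the accounts in \cite{HY} and \cite{XZ}, and we neither use nor reprove it.

\medskip
We now explain the proof. In \cite{LTY} the dispersive estimate is applied once, to the profile $e^{it\Lambda}U(t)$. One must then show that the profile stays bounded in $Z$. This is the purpose of Sections 5 and 6 and Appendix A there, and it requires simultaneous dyadic decompositions in space and in both frequency variables.

That step can be omitted. Let $a(t)=\|U(t)\|_{W^{2,\infty}}$. Shatah's normal form gives $(\p_t+i\Lambda)(U-B)=\cC$, with $B$ quadratic and $\cC$ cubic. Ordinary product estimates yield
\begin{equation}\label{key}
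\|\cC\|_{H^{17}}\ls a^2\,\|U\|_{H^{28}},\qquad\quad \|\cC\|_{W^{6,1}}\ls a\,\|U\|_{H^{17}}^2 .
\end{equation}
As long as $a$ decays like $(1+t)^{-1}$, the first bound is integrable in time, and so $\|U\|_{H^{17}}\ls\ve_0$. The second bound, with the dispersive estimate from time $s$ to time $t$, then gives
\[
a(t)\ls\frac{\ve_0}{1+t}+\ve_0^2\int_0^t\frac{a(s)}{1+t-s}\,ds .
\]
This inequality preserves the decay while $\ve_0^2\log(1+t)$ is small, which is the range of times in the theorem.

The tools are classical. Coupling a dispersive estimate in Duhamel's formula with an energy estimate goes back to Shatah \cite{S82} and Klainerman and Ponce \cite{KP}. Doing so after a normal form is the method of \cite{S85}, the closest precedent for our argument. The use of a slowly growing top norm above a bounded intermediate norm is taken from \cite{IP,LTY}. Our observation is that these tools alone give the whole theorem of \cite{LTY}. Beyond elementary Fourier analysis, we quote only standard facts about Sobolev spaces and local existence.

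Section 2 fixes the notation, and Section 3 contains four short lemmas. In Section 4 the theorem is deduced from an energy estimate and a decay estimate, which are proved in Sections 5 and 6.

\section{Definitions and function spaces}

\subsection{Fourier multipliers}

Write $z=(x,y)\in\Omega$, $\xi=(\xi',n)\in\Gamma:=\R^2\times\ZZ\subset\R^3$ and $\w{\cdot}=(1+|\cdot|^2)^{1/2}$. We set $\hat f(\xi)=\int_\Omega e^{-iz\cdot\xi}f(z)\,dz$ and $\int_\Gamma d\xi=(2\pi)^{-3}\sum_n\int_{\R^2}d\xi'$. For a function $\sigma$ of $\zeta=(\xi,\eta)\in\R^3\times\R^3$, define
\begin{equation}\label{defB}
\cB_\sigma(f,g)(z)=\int_\Gamma\int_\Gamma e^{iz\cdot(\xi+\eta)}\sigma(\xi,\eta)\hat f(\xi)\hat g(\eta)\,d\xi\,d\eta ,
\end{equation}
so that $\cB_1(f,g)=fg$. With $U_+=U$ and $U_-=\overline U$, we have
\begin{equation}\label{uU}
\dot u=\tfrac12(U_++U_-),\qquad u=\tfrac i2\Lambda^{-1}(U_+-U_-).
\end{equation}
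Let $\|f\|_{W^{k,p}}=\sum_{|\alpha|\le k}\|\nabla^\alpha f\|_{L^p}$. The operator $\Lambda^{-1}=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-s}e^{s\Delta}\,ds$ has norm at most one on $L^\infty$, because the heat semigroup does. Hence
\begin{equation}\label{compare}
\max\big(\|u\|_{W^{2,\infty}},\|\dot u\|_{W^{2,\infty}}\big)\le\|U\|_{W^{2,\infty}},\qquad
\|u\|_{H^{k+1}}+\|\dot u\|_{H^k}\approx\|U\|_{H^k}.
\end{equation}

\subsection{The $Z$-norm}

Let $\varphi:\R\to[0,1]$ be smooth, equal to $1$ on $[-5/4,5/4]$ and supported in $[-8/5,8/5]$. Put $\psi_{-1}=\varphi(2|\cdot|)$ and $\psi_j=\varphi(2^{-j}|\cdot|)-\varphi(2^{1-j}|\cdot|)$ for $j\ge0$. Let $R_kS_l$ be the Fourier multiplier with symbol $\psi_k(\xi')\psi_l(n)$. The norm of \cite[Definition 2.1]{LTY} is
\begin{equation}\label{Z}
\|f\|_Z=\sup_{k,l\ge-1}2^{9(k+l)}\Big[\|R_kS_lf\|_{L^2}+\sum_{j\ge1}2^j\|\psi_j(x)R_kS_lf\|_{L^2}\Big].
\end{equation}
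It will be needed only in Lemma \ref{lemZ}.

\subsection{Calculus inequalities}

We use the embedding $H^2\subset L^\infty$ and the Moser inequalities
\begin{align}
\|\nabla^\alpha f\,\nabla^\beta g\|_{L^2}&\ls\|f\|_{L^\infty}\|g\|_{H^k}+\|f\|_{H^k}\|g\|_{L^\infty}\qquad(|\alpha|+|\beta|\le k),\label{M1}\\
\|\Psi(f)\|_{H^k}&\le C_{\Psi,k}\|f\|_{H^k}.\label{M2}
\end{align}
In \eqref{M2}, $\Psi$ is smooth near a closed cube centered at $0$, $\Psi(0)=0$, and the vector function $f$ takes values in that cube. For $\R^3$ see \cite[Chapter 13, Section 3]{T}. The versions on $\Omega$ follow by multiplying periodic functions by a cutoff $\chi(y)\in[0,1]$ that equals $1$ on one period.

\subsection{The equation solved for $\p_t^2u$}

Let $F_2$ be the quadratic expression obtained from $F$ by writing $(\Delta-1)u$ in place of $\p_t^2u$. Thus
\begin{equation}\label{F2}
F=F_2+G^{00}(\p_t^2-\Delta+1)u .
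\end{equation}
From now on, repeated indices $j,k$ in differential expressions are summed from $1$ to $3$. Where $G^{00}\ne1$, the equation in \eqref{KG} is equivalent to
\begin{equation}\label{solved}
(\p_t^2-\Delta+1)u=\frac{F_2}{1-G^{00}}=2b^j\p_j\dot u+d^{jk}\p^2_{jk}u+q,
\end{equation}
with
\[
b^j=\frac{G^{0j}}{1-G^{00}},\qquad d^{jk}=\frac{G^{jk}+\delta^{jk}G^{00}}{1-G^{00}},\qquad q=\frac{Q-G^{00}u}{1-G^{00}} .
\]
Fix $\delta_0\in(0,1]$ so that, whenever all components of $(u,\p u)$ lie in $[-2\delta_0,2\delta_0]$, both $|G^{00}|$ and the norm of the matrix $(d^{jk})$ are at most $1/2$.

\section{Preliminary estimates}

We begin with the linear decay estimate. It is derived from Sommerfeld's identity \eqref{Som}, which makes stationary phase unnecessary. Reaching the propagator through the Poisson operator $e^{-(s-it)\Lambda}$ is a known device; see for instance \cite{AZ}.

\begin{lem}[Dispersive estimate]\label{lemD}
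For $t\in\R$ we have $\|e^{it\Lambda}f\|_{L^\infty}\ls(1+|t|)^{-1}\|f\|_{W^{4,1}}$.
\end{lem}

\begin{proof}
For $m\ge1$, set $\omega=(m^2+|\xi'|^2)^{1/2}$ and $I_m(t,x)=\int_{\R^2}e^{ix\cdot\xi'+it\omega}\,\omega^{-4}\,d\xi'$. The function $e^{it\Lambda}f$ is the convolution of $(1-\Delta)^2f\in L^1$ with $(2\pi)^{-3}\sum_ne^{iny}I_{\w n}(t,x)$. It therefore suffices to show that $|I_m|\ls m^{-2}(1+|t|)^{-1}$. Since $|I_m|\le\int\omega^{-4}d\xi'=\pi m^{-2}$, we may assume $|t|\ge1$.

For $\operatorname{Re}w>0$ we have, with the principal square root,
\begin{equation}\label{Som}
\int_{\R^2}e^{ix\cdot\xi'-w\omega}\,\frac{d\xi'}{\omega}=2\pi\,\frac{e^{-m\rho}}{\rho},\qquad\rho=(w^2+|x|^2)^{1/2}.
\end{equation}
Indeed, for $w>0$ the function $e^{-m\rho}/(4\pi\rho)$ is the fundamental solution of $m^2-\Delta_{\R^3}$ at the point $(x,w)$. Its Fourier transform is $(\omega^2+\tau^2)^{-1}$, and $\int_\R e^{iw\tau}(\omega^2+\tau^2)^{-1}d\tau=\pi e^{-w\omega}/\omega$. This gives \eqref{Som} for $w>0$, and both sides are holomorphic in $\operatorname{Re}w>0$.

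Take $w=s-it$ with $s>0$, and let $p=\operatorname{Re}\rho>0$. The imaginary and real parts of $\rho^2$ give
\[
\operatorname{Im}\rho=-st/p,\qquad p^2-s^2t^2/p^2=s^2-t^2+|x|^2 .
\]
The left side of the second equation increases with $p$ and equals $s^2-t^2$ at $p=s$. Hence $p\ge s$. Since $pe^{-mp/2}\le1$, it follows that
\[
\Big|\frac{e^{-m\rho}}\rho\Big|\le\frac{p\,e^{-mp}}{s|t|}\le\frac{e^{-ms/2}}{s|t|}.
\]
Finally, $\omega^{-3}=\frac12\int_0^\infty s^2e^{-s\omega}ds$. By Fubini's theorem and \eqref{Som},
\[
|I_m|=\pi\Big|\int_0^\infty s^2\,\frac{e^{-m\rho}}\rho\,ds\Big|\le\frac\pi{|t|}\int_0^\infty se^{-ms/2}\,ds=\frac{4\pi}{m^2|t|}.\qedhere
\]
\end{proof}

\begin{lem}\label{lemZ}
We have $\|f\|_{W^{6,1}}\ls\|f\|_Z$.
\end{lem}

\begin{proof}
Let $h=R_kS_lf$. We have $\varphi(|x|)+\sum_{j\ge1}\psi_j(x)=1$, and the supports of these functions in $\Omega$ have measures $O(1)$ and $O(4^j)$. So the Cauchy-Schwarz inequality gives $\|h\|_{L^1}\ls2^{-9(k+l)}\|f\|_Z$.

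The frequencies of $h$ lie in the ball $|\xi|\le\lambda:=2^{k+l+3}$. Hence $h(z)=\int_{\R^3}\lambda^3\chi(\lambda z')h(z-z')\,dz'$, where $\chi$ is a fixed Schwartz function on $\R^3$ whose Fourier transform is $1$ on the unit ball. Putting the derivatives on $\chi$, we get $\|h\|_{W^{6,1}}\ls\lambda^6\|h\|_{L^1}\ls2^{-3(k+l)}\|f\|_Z$. Now sum over $k,l\ge-1$.
\end{proof}

Call $\sigma\in C^4(\R^6)$ \emph{admissible} if $|\p_\zeta^\gamma\sigma(\zeta)|\ls\w\zeta^6$ for $|\gamma|\le4$. The next lemma is the standard integrable-kernel bound for bilinear multipliers. A fixed loss of derivatives will be harmless, so no frequency localization is needed.

\begin{lem}[Bilinear estimates]\label{lemB}
If $\sigma$ is admissible, $0\le k\le N$ and $f,g\in H^{k+10}$, then
\begin{align}
\|\cB_\sigma(f,g)\|_{H^k}&\ls\|f\|_{L^\infty}\|g\|_{H^{k+10}}+\|f\|_{H^{k+10}}\|g\|_{L^\infty},\label{B2}\\
\|\cB_\sigma(f,g)\|_{W^{k,1}}&\ls\|f\|_{H^{k+10}}\|g\|_{H^{k+10}}.\label{B1}
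\end{align}
\end{lem}

\begin{proof}
The integral \eqref{defB} converges absolutely for $f,g\in H^8$ and defines a bounded map $H^8\times H^8\to L^\infty$. By density we may thus take $f,g\in C_0^\infty(\Omega)$.

Since $\w\zeta^{-4}\in L^2(\R^6)$, we have $\w\zeta^{-10}\sigma\in H^4(\R^6)$. By Plancherel's theorem and the Cauchy-Schwarz inequality, the Fourier transform of a function in $H^4(\R^6)$ is integrable. Hence
\[
\sigma(\xi,\eta)=(1+|\xi|^2+|\eta|^2)^5\int_{\R^6}K(z_1,z_2)e^{i(z_1\cdot\xi+z_2\cdot\eta)}\,dz_1dz_2,\qquad\|K\|_{L^1(\R^6)}\ls1 .
\]
Insert this in \eqref{defB} and expand the polynomial. With some constants $c_{\alpha\beta}$, we obtain
\[
\cB_\sigma(f,g)(z)=\sum_{|\alpha|+|\beta|\le10}c_{\alpha\beta}\int_{\R^6}K(z_1,z_2)\,\nabla^\alpha f(z+z_1)\,\nabla^\beta g(z+z_2)\,dz_1dz_2 .
\]
Differentiate at most $k$ times and use Minkowski's inequality. All the norms involved are translation invariant. So \eqref{B2} follows from \eqref{M1}, and \eqref{B1} from the Cauchy-Schwarz inequality.
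\end{proof}

The last lemma is a weak form of the well-known absence of quadratic resonances; compare \cite{S85} and \cite[Lemma 5.1]{IP}.

\begin{lem}\label{lemP}
For $\mu,\nu\in\{+,-\}$, the function $\Phi_{\mu\nu}(\xi,\eta)=\w{\xi+\eta}-\mu\w\xi-\nu\w\eta$ has no zeros in $\R^6$, and $|\p_\zeta^\gamma(1/\Phi_{\mu\nu})|\ls\w\zeta^5$ for $|\gamma|\le4$.
\end{lem}

\begin{proof}
Let $S=\w\xi+\w\eta+\w{\xi+\eta}=\Phi_{--}$. Then
\[
S\,\big(\w\xi+\w\eta-\w{\xi+\eta}\big)=1+2\big(\w\xi\w\eta-\xi\cdot\eta\big)\ge1 ,
\]
so $|\Phi_{++}|\ge1/S$. Permuting the three vectors $\xi$, $\eta$, $-\xi-\eta$ gives the same bound for $\Phi_{+-}$ and $\Phi_{-+}$. Thus $|\Phi_{\mu\nu}|^{-1}\ls\w\zeta$ in every case. The derivatives of $\Phi_{\mu\nu}$ of positive order are bounded, and the chain rule gives $|\p_\zeta^\gamma(1/\Phi_{\mu\nu})|\ls\w\zeta^{1+|\gamma|}$.
\end{proof}

\section{Two propositions and the proof of Theorem \ref{main}}

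Let $N\ge28$. By a solution on $[0,T]$ we mean a classical solution of \eqref{KG} in $C([0,T],H^{N+1})\cap C^1([0,T],H^N)$. For such a solution, the functions
\[
a(t)=\|U(t)\|_{W^{2,\infty}},\qquad\theta(t)=\sup_{0\le s\le t}(1+s)a(s)
\]
are continuous on $[0,T]$.

\begin{prop}[Energy estimate]\label{propE}
There is $C_0=C_0(N,F)>0$ such that every solution on $[0,T]$ with $\theta(T)\le\delta_0$ satisfies, for $0\le t\le T$,
\begin{gather}
\|F\|_{L^\infty}\ls a^2,\qquad\|F\|_{H^{k-1}}\ls a\,\|U\|_{H^k}\quad(1\le k\le N),\label{Fest}\\
\|U(t)\|_{H^N}\ls\|U_0\|_{H^N}(1+t)^{C_0\theta(T)}.\label{energy}
\end{gather}
\end{prop}

\begin{prop}[Decay estimate]\label{propD}
Let $\delta=\min\{\delta_0,1/(2C_0)\}$. There is $C_1=C_1(N,F)>0$ such that, if \eqref{data} holds with $\ve_0\le1$, then every solution on $[0,T]$ with $\theta(T)\le\delta$ satisfies
\begin{equation}\label{boot}
\theta(T)\le C_1\ve_0+C_1\ve_0^2\log(1+T)\,\theta(T).
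\end{equation}
\end{prop}

We also need the standard local theory for the quasilinear wave equation \eqref{solved}; see \cite{HKM} and \cite[Chapter 6]{H}. It passes from $\R^3$ to $\Omega$ by a cutoff in $y$ and finite speed of propagation.

\begin{prop}[Local existence]\label{propL}
If $U_0\in H^N$ and $\|U_0\|_{W^{2,\infty}}\le\delta_0$, then \eqref{KG} has a unique solution on an interval $[0,\tau]$. Here $\tau>0$ depends only on $N$, $F$ and an upper bound for $\|U_0\|_{H^N}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Set $c_0=1/(4C_1)$. Choose $\bar\ve\le1$ so small that $\bar\ve^2\le c_0$ and $2C_1\bar\ve\le\delta/2$, and that \eqref{data} implies $\theta(0)\le\delta/2$. The last condition can be met by Sobolev embedding.

Consider a solution on $[0,T]$ with $T\le T_0$. For $t\le T$ we have $\ve_0^2\log(1+t)\le\ve_0^2\log2+c_0\le2c_0$. Thus the last term in \eqref{boot}, applied on $[0,t]$, is at most $\theta(t)/2$. Consequently
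\[
\theta(t)\le\delta\quad\Longrightarrow\quad\theta(t)\le2C_1\ve_0\le\delta/2 .
\]
By continuity, $\theta(T)\le2C_1\ve_0$. Together with \eqref{compare} and \eqref{energy}, this gives \eqref{decay} and \eqref{growth} on $[0,T]$, with $A_0=2C_0C_1$.

In particular $\|U(T)\|_{W^{2,\infty}}\le\delta_0$, and $\|U(T)\|_{H^N}$ has a bound independent of $T\le T_0$. Proposition \ref{propL} therefore continues the solution uniquely, in steps of a fixed length, up to the time $T_0$.
\end{proof}

\section{Proof of Proposition \ref{propE}}

This is the usual energy argument. The coefficients $b=(b^j)$ and $d=(d^{jk})$ are smooth functions of $(u,\p u)$ that vanish at the origin, and $q$ is a sum of products of two such functions. By \eqref{compare}, \eqref{M1} and \eqref{M2}, for $k\le N$,
\[
\|(b,d)\|_{L^\infty}\ls a,\qquad\|q\|_{L^\infty}\ls a^2,\qquad\|(b,d)\|_{H^k}\ls\|U\|_{H^k},\qquad\|q\|_{H^k}\ls a\|U\|_{H^k}.
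\]
For a solution, $F$ equals the right side of \eqref{solved}. So \eqref{Fest} follows from these bounds and \eqref{M1}. Since $\p_t^2u=(\Delta-1)u+F$, we also have $\|\p^2u\|_{L^\infty}\ls a$, and hence $\|\p(b,d)\|_{L^\infty}\ls a$.

For $|\alpha|\le N$, the function $v_\alpha=\nabla^\alpha u$ satisfies
\begin{equation}\label{valpha}
(\p_t^2-\Delta+1)v_\alpha=2b^j\p_j\dot v_\alpha+d^{jk}\p^2_{jk}v_\alpha+r_\alpha .
\end{equation}
Here $r_\alpha-\nabla^\alpha q$ is a linear combination of products $\nabla^\beta\nabla(b,d)\cdot\nabla^\gamma\nabla\p u$ with $|\beta|+|\gamma|\le N-1$. Thus \eqref{M1} gives $\|r_\alpha\|_{L^2}\ls a\|U\|_{H^N}$. By the choice of $\delta_0$,
\[
E:=\sum_{|\alpha|\le N}\int_\Omega\big(\dot v_\alpha^2+|\nabla v_\alpha|^2+v_\alpha^2+d^{jk}\p_jv_\alpha\p_kv_\alpha\big)\,dz\approx\|U\|_{H^N}^2 .
\]
Multiply \eqref{valpha} by $2\dot v_\alpha$ and integrate by parts. (For $|\alpha|=N$ this is justified by mollifying in $z$ and using Friedrichs' lemma, since $b$ and $d$ are Lipschitz.) For a suitable $C_0$, we obtain
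\[
E'=\sum_{|\alpha|\le N}\int_\Omega\Big(2r_\alpha\dot v_\alpha-2(\p_jb^j)\dot v_\alpha^2-2(\p_jd^{jk})\dot v_\alpha\p_kv_\alpha+(\p_td^{jk})\p_jv_\alpha\p_kv_\alpha\Big)dz\le2C_0\,aE .
\]
Since $\int_0^ta(s)\,ds\le\theta(T)\log(1+t)$, Gronwall's inequality yields \eqref{energy}.\qed

\section{Proof of Proposition \ref{propD}}

\subsection{The normal form}

Equation \eqref{KG} reads $\p_tU_\mu=-i\mu\Lambda U_\mu+F$ for $\mu=\pm$. Each term of $F_2$ is a component of $(u,\p u)$ times a component of $(u,\p u,\nabla\p u)$. By \eqref{uU},
\[
F_2=\sum_{\mu,\nu}\cB_{m_{\mu\nu}}(U_\mu,U_\nu),
\]
where each $m_{\mu\nu}$ is a linear combination of products of one of $1,\ \w\xi^{-1},\ \xi_j\w\xi^{-1}$ with one of $1,\ \eta_j,\ \w\eta^{-1},\ \eta_j\w\eta^{-1},\ \eta_j\eta_k\w\eta^{-1}$. So $m_{\mu\nu}$ and its derivatives are $O(\w\zeta)$. By Lemma \ref{lemP}, the symbols $\sigma_{\mu\nu}=m_{\mu\nu}/(i\Phi_{\mu\nu})$ are admissible. Define
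\[
B=\sum_{\mu,\nu}\cB_{\sigma_{\mu\nu}}(U_\mu,U_\nu).
\]
Since $U\in C([0,T],H^{28})\cap C^1([0,T],H^{27})$, Lemma \ref{lemB} gives $B\in C([0,T],H^{18})\cap C^1([0,T],H^{17})$.

Apply $\p_t+i\Lambda$ to $B$. The linear terms multiply $\sigma_{\mu\nu}$ by $i\Phi_{\mu\nu}$, and so they add up to $F_2$. Also $F-F_2=G^{00}F$ by \eqref{F2}. Therefore
\begin{equation}\label{NF}
(\p_t+i\Lambda)(U-B)=\cC:=G^{00}F-\sum_{\mu,\nu}\big[\cB_{\sigma_{\mu\nu}}(F,U_\nu)+\cB_{\sigma_{\mu\nu}}(U_\mu,F)\big],
\end{equation}
and Duhamel's formula holds in $H^{17}$:
\begin{equation}\label{Duh}
U(t)=e^{-it\Lambda}\big(U_0-B(0)\big)+B(t)+\int_0^te^{-i(t-s)\Lambda}\cC(s)\,ds .
\end{equation}
Writing $G^{00}$ in terms of $U_\pm$ by \eqref{uU}, we see that $\cC$ is a finite sum of terms $\cB_\sigma(U_\pm,F)$ with $\sigma$ admissible. Lemma \ref{lemB} and \eqref{Fest} now give the two bounds announced in \eqref{key}:
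\begin{align}
\|\cC\|_{H^{17}}&\ls a\|F\|_{H^{27}}+\|U\|_{H^{27}}\|F\|_{L^\infty}\ls a^2\|U\|_{H^{28}},\label{C2}\\
\|\cC\|_{W^{6,1}}&\ls\|U\|_{H^{16}}\|F\|_{H^{16}}\ls a\|U\|_{H^{17}}^2 .\label{C1}
\end{align}
The same lemma gives
\begin{equation}\label{Best}
\|B\|_{H^k}\ls a\|U\|_{H^{k+10}}\quad(k\le17),\qquad\|B\|_{W^{6,1}}\ls\|U\|_{H^{16}}^2 .
\end{equation}

\subsection{Two applications of Duhamel's formula}

Let $0\le t\le T$. Since $\theta(T)\le\delta$, we have $a(t)\le(1+t)^{-1}$, and $\|U(t)\|_{H^{28}}\ls\ve_0(1+t)^{1/2}$ by \eqref{energy}.

\medskip
{\bf Step 1: The $H^{17}$ norm stays bounded.} The group $e^{it\Lambda}$ is unitary on $H^{17}$. Hence \eqref{Duh}, \eqref{C2} and \eqref{Best} give
\begin{equation}\label{H17}
\|U(t)\|_{H^{17}}\ls\ve_0+\ve_0(1+t)^{-1/2}+\ve_0\int_0^t(1+s)^{-3/2}\,ds\ls\ve_0 .
\end{equation}

{\bf Step 2: Decay.} For either choice of $X$ we have $\|U_0\|_{W^{6,1}}\ls\ve_0$, by Lemma \ref{lemZ}. Inserting \eqref{H17} in \eqref{C1} and \eqref{Best}, we get
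\[
\|U_0-B(0)\|_{W^{6,1}}\ls\ve_0,\qquad
\|B(t)\|_{W^{2,\infty}}\ls\|B(t)\|_{H^4}\ls\frac{\ve_0}{1+t},\qquad
\|\cC(s)\|_{W^{6,1}}\ls\frac{\ve_0^2\,\theta(T)}{1+s}.
\]
By Lemma \ref{lemD}, $e^{-it\Lambda}$ maps $W^{6,1}$ to $W^{2,\infty}$ with norm $\ls(1+t)^{-1}$. So \eqref{Duh} yields
\[
a(t)\ls\frac{\ve_0}{1+t}+\ve_0^2\,\theta(T)\int_0^t\frac{ds}{(1+t-s)(1+s)}
=\frac{\ve_0}{1+t}+\ve_0^2\,\theta(T)\,\frac{2\log(1+t)}{2+t}.
\]
Multiplying by $1+t$ and taking the supremum over $[0,T]$ gives \eqref{boot}.\qed

\end{document}
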